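\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\spec}{\sigma}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{examples}[definition]{Examples}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
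\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Spectra and resolvents under domination]{Peripheral spectra and resolvent bounds are inherited under domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0 \le S \le T$ be operators on an ordered Banach space with a normal and generating cone. We show that every spectral value of $S$ of modulus $r(T)$ is a spectral value of $T$. This remains true for the essential spectrum and when algebraic multiplicities are counted. It removes both the growth condition and the lattice structure from a 1997 theorem of R\"abiger and Wolff.

For bounded semigroups we show that, on the closed right half plane, the resolvent norm of the dominated generator is at most a constant multiple of that of the dominating one. In particular, analyticity is inherited under domination on $C^*$-algebras and on the trace class. The proofs compare $S$ with the midpoint of the order interval $[0,T]$ and use a counting argument for products of two operators.
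\end{abstract}

\maketitle

Gl\"uck \cite{Glueck} solved a problem of Arendt \cite{Nagel} by showing that a positive $C_0$-semigroup on a Banach lattice is analytic whenever it is dominated by an analytic one. Behind this lies a theorem of R\"abiger and Wolff on peripheral spectra, which requires a lattice structure and a growth condition and provides no estimate. This note removes both requirements and, for bounded semigroups, supplies the estimate.

By an \emph{ordered Banach space} we mean the complexification of a non-zero real Banach space with a closed, normal and generating cone. Banach lattices, $C^*$-algebras, preduals of von Neumann algebras and noncommutative $L^p$-spaces are examples.

\begin{theorem}\label{thm:spectrum}
Let $X$ be an ordered Banach space.
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $0 \le S \le T$ be bounded operators on $X$ and let $\modulus{\lambda} = r(T) > 0$. If $\lambda \in \spec(S)$, then $\lambda \in \spec(T)$. The same holds for the spectra in the quotient of $\calL(X)$ by any proper closed two-sided ideal.

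\item In the situation of {\upshape(a)}, let $\lambda$ be a pole of the resolvent of $T$ of finite algebraic multiplicity $m$. Then either $\lambda \notin \spec(S)$, or $\lambda$ is a pole of the resolvent of $S$ of algebraic multiplicity at most $m$.

\item Let $S,T$ be $C_0$-semigroups on $X$ with generators $A,B$ such that $0 \le S(t) \le T(t)$ for all $t \ge 0$. Then every $\lambda \in \spec(A)$ with $\re \lambda = s(B)$ belongs to $\spec(B)$.
\end{enumerate}
\end{theorem}

Here $r$ denotes the spectral radius and $s$ the spectral bound. We write $\Res(\lambda,A) := (\lambda - A)^{-1}$. The constant $N$ in the next theorem depends only on $X$; it is defined in~\eqref{eq:normal} below.

\begin{theorem}\label{thm:resolvent}
In the situation of Theorem~\ref{thm:spectrum}{\upshape(c)}, assume that $\norm{T(t)} \le M$ for all $t \ge 0$. If $\re \lambda \ge 0$ and $\lambda \notin \spec(B)$, then $\lambda \notin \spec(A)$ and
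\begin{align*}
\norm{\Res(\lambda,A)} \le 24 N^2 M^2 \norm{\Res(\lambda,B)}.
\end{align*}
Likewise, let $0 \le S \le T$ be operators with $\norm{T^n} \le M$ for all $n \in \bbN_0$. If $\modulus{\lambda} \ge 1$ and $\lambda \notin \spec(T)$, then $\lambda \notin \spec(S)$ and $\norm{\Res(\lambda,S)} \le 24N^2M^2 \norm{\Res(\lambda,T)}$.
\end{theorem}

Thus every rate of decay or blow-up of the resolvent along the imaginary axis, or along the unit circle, passes to the smaller object. Some consequences are collected next.

\begin{corollary}\label{cor:inherit}
In the situation of Theorem~\ref{thm:spectrum}{\upshape(c)}, each of the following properties passes from $T$ to $S$:
\begin{enumerate}[label=\upshape(\alph*)]
\item analyticity;
\item bounded analyticity, i.e.\ having a bounded analytic extension to some sector;
\item maximal $L^p$-regularity on bounded intervals for $1<p<\infty$, provided that $X$ is a UMD Banach lattice;
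\item continuity on $(0,\infty)$ with respect to the operator norm.
\end{enumerate}
For operators $0 \le S \le T$ on an ordered Banach space one has:
\begin{enumerate}[label=\upshape(\alph*),resume]
\item if $T$ is a Ritt operator, then so is $S$;
\item if $r_{\mathrm{ess}}(T) < r(T)$, then $r_{\mathrm{ess}}(S) < r(T)$.
\end{enumerate}
\end{corollary}

Part (b) answers a question raised in \cite{Glueck}. The list cannot be extended by differentiability, by eventual norm continuity or by boundedness of the $H^\infty$-calculus (Examples~\ref{exas:failure}).

We refer to \cite{BattyRobinson} for ordered Banach spaces and to \cite{ABHN,EngelNagel} for $C_0$-semigroups. Operator inequalities are always inequalities between real operators. Only two facts about the order are needed. First, there is a constant $N \ge 1$ such that
\begin{align}\label{eq:normal}
\pm Z_1 \le P \text{ and } \pm Z_2 \le P
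\quad \Longrightarrow \quad
\norm{Z_1 + \iu Z_2} \le N \norm{P}.
\end{align}
Indeed, normality gives $\norm{Z_j x} \le C\norm{Px}$ for $x \ge 0$, and every real vector $x$ is a difference of two positive vectors of norm at most $C'\norm{x}$. On a Banach lattice one can take $N = 2$. Second,
\begin{align}\label{eq:product}
\pm Z_1 \le P_1 \text{ and } \pm Z_2 \le P_2
\quad \Longrightarrow \quad
\pm Z_1 Z_2 \le P_1 P_2,
\end{align}
because $2(P_1P_2 \pm Z_1Z_2) = (P_1+Z_1)(P_2 \pm Z_2) + (P_1-Z_1)(P_2 \mp Z_2)$.

All proofs are given before Remark~\ref{rem:quantum}. We first recall the closest earlier result \cite[Theorem~1.4]{RaebigerWolff1997}, which we do not use.

\begin{proposition}[R\"abiger--Wolff]
If $0 \le S \le T$ on a complex Banach lattice and $T$ is power bounded, then $\spec(S) \cap \bbT \subseteq \spec(T)$.
\end{proposition}

R\"abiger and Wolff allow a somewhat weaker growth condition, and their method goes back to Lotz's work on cyclicity \cite{Lotz}. There are versions for resolvent domination \cite{RaebigerWolff2000} and for asymptotic domination \cite{Arora}. Growth conditions have recently been removed from the cyclicity theorem by Dobrick \cite{Dobrick}. To the best of our knowledge they had not been removed from the domination theorem.

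On Banach lattices, part (a) of Corollary~\ref{cor:inherit} is the theorem of \cite{Glueck}, part (e) is due to Borichev, Gomilko and Tomilov \cite{BGT}, and part (f) belongs to the theory developed in \cite{Caselles,RaebigerWolff1997}. The paper \cite{BGT} also records a global form of Kato's analyticity criterion, with which the argument of \cite{Glueck} gives (b) on Banach lattices. The idea of detecting spectral information through a norm gap for a function of the semigroup is due to Beurling and Kato \cite{Beurling,Kato}, and we use it in an order theoretic form.

Here is a first approach to Theorem~\ref{thm:spectrum}(a). Let $r(T) = \modulus{\lambda} = 1$ and $\lambda \notin \spec(T)$, and set
\begin{align}\label{eq:UVP}
U := \tfrac12(I + \bar\lambda S), \qquad
V := \tfrac12(I + \bar\lambda T), \qquad
P := \tfrac12(I+T).
\end{align}
Then $r(V) < 1$, and it suffices to show that $1 \notin \spec(U)$. Write $U^n = Y + Z$ with $Y := \frac12 V^n$. The operator $Y$ is exponentially small in $n$. Since $\pm(S^k - \frac12 T^k) \le \frac12 T^k$ for all $k$, the operator $Z$ is controlled by $\frac12 P^n$, and hence $r(Z) \le \frac12$. If $T$ is power bounded, then $(I-Z)^{-1}$ is bounded uniformly in $n$ and a Neumann series completes the argument. This will give Theorem~\ref{thm:resolvent}.

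Without a growth condition, however, the available bound for $(I-Z)^{-1}$ is $\sum_j 2^{-j}\norm{P^{nj}}$, up to a constant. This can grow faster than any exponential in $n$, for instance if $\norm{P^k}$ behaves like $\exp(k^{2/3})$. We overcome this by estimating all products of $Y$ and $Z$, not just the powers of $Z$.

To treat discrete and continuous time together, let $G$ be $\bbN_0$ or $[0,\infty)$. Let $S$ and $T$ be the sequences of powers of two operators in the first case and $C_0$-semigroups in the second, with $0 \le S(t) \le T(t)$ for all $t \in G$. For a complex measure $\mu$ on $G$ with $\int \norm{T(t)} \dx\modulus{\mu}(t) < \infty$ we define
\begin{align*}
\mu(T) := \int_G T(t) \dx\mu(t)
\end{align*}
as a strong integral, and $\mu(S)$ in the same way. The latter exists since $\norm{S(t)} \le N\norm{T(t)}$.

\begin{lemma}\label{lem:words}
Let $\mu$ be as above, let $n \in \bbN$, and set
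\begin{align*}
P := \modulus{\mu}(T), \qquad Y := \tfrac12 \mu(T)^n, \qquad Z := \mu(S)^n - Y.
\end{align*}
Every product of $j \ge 1$ factors, each of which is $Y$ or $Z$, has norm at most $N 2^{-j} \norm{P^{nj}}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the $n$-th convolution power of $\modulus{\mu}$, so that $\nu(T) = P^n$. The $n$-th convolution power of $\mu$ equals $h\nu$ for a function $h$ with $\modulus{h} \le 1$. By the semigroup law, both $Y$ and $Z$ are of the form $\int F(t) h(t) \dx\nu(t)$, with $F = \frac12 T$ and $F = S - \frac12 T$, respectively. In both cases $\pm F(t) \le \frac12 T(t)$.

A product of $j$ factors therefore equals
\begin{align*}
\int_{G^j} F_1(t_1) \cdots F_j(t_j) \, h(t_1) \cdots h(t_j) \dx\nu(t_1) \cdots \mathrm{d}\nu(t_j),
\end{align*}
and \eqref{eq:product} gives $\pm F_1(t_1) \cdots F_j(t_j) \le 2^{-j} T(t_1) \cdots T(t_j)$. Split the scalar $h(t_1) \cdots h(t_j)$ into its real and imaginary parts, which lie in $[-1,1]$. As the cone is closed, the integral becomes $Z_1 + \iu Z_2$ with $\pm Z_1 \le 2^{-j}P^{nj}$ and $\pm Z_2 \le 2^{-j}P^{nj}$. Now apply~\eqref{eq:normal}.
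\end{proof}

The next lemma replaces the growth condition. It involves no order.

\begin{lemma}\label{lem:counting}
Let $x$ be an element of a complex Banach algebra. Let $\theta, q \in (0,1)$ and $C \ge 1$, and let $p \colon \bbN \to [0,\infty)$ satisfy $\limsup_{k \to \infty} p(k)^{1/k} \le 1$. Assume that for each $n \in \bbN$ there is a decomposition $x^n = y_n + z_n$ with the following properties:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\norm{y_n} \le Cq^n$;
\item every product of $j \ge 1$ factors, each of which is $y_n$ or $z_n$, has norm at most $\theta^j p(nj)$.
\end{enumerate}
Then $r(x) < 1$.
\end{lemma}

\begin{proof}
Choose $s \in (0,1)$ with $\theta(1+s) < 1$, and then $\eta \in (0,1)$ such that
\begin{align*}
\tau_1 := \theta(1+s)s^{-\eta} < 1.
\end{align*}
Next choose $\gamma > 1$ with $\gamma q^\eta < 1$, and $K \ge 1$ with $p(k) \le K\gamma^k$ for all $k$. Finally, fix $n$ so large that $KCq^n \le 1$ and
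\begin{align*}
\tau_2 := 2\gamma^n (KCq^n)^\eta < 1.
\end{align*}
Write $y := y_n$ and $z := z_n$. We expand $x^{nj} = (y+z)^j$ into $2^j$ products and sort them by the number $l$ of factors $y$.

The number of products with $l \le \eta j$ is at most
\begin{align*}
s^{-\eta j} \sum_{l=0}^j \binom{j}{l} s^l = s^{-\eta j}(1+s)^j.
\end{align*}
By (ii), their sum has norm at most $\tau_1^j \, p(nj)$.

A product with $l > \eta j$ has the form $z^{i_0} y z^{i_1} \cdots y z^{i_l}$, where factors $z^0$ are omitted. Property (ii) gives $\norm{z^i} \le K\gamma^{ni}$ for $i \ge 1$. Together with (i), the norm of the product is thus at most
\begin{align*}
K^{l+1} \gamma^{nj} (Cq^n)^l \le K \gamma^{nj} (KCq^n)^{\eta j}.
\end{align*}
There are at most $2^j$ such products, so their sum has norm at most $K\tau_2^j$.

Altogether, $\norm{x^{nj}} \le \tau_1^j \, p(nj) + K\tau_2^j$. Taking $j$-th roots and letting $j \to \infty$ yields $r(x)^n \le \max\{\tau_1,\tau_2\} < 1$.
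\end{proof}

\begin{corollary}\label{cor:gap}
Let $\pi$ be the quotient map of $\calL(X)$ by a proper closed two-sided ideal, possibly $\{0\}$. If $r(\modulus{\mu}(T)) \le 1$ and $r(\pi(\mu(T))) < 1$, then $r(\pi(\mu(S))) < 1$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:counting} to $x = \pi(\mu(S))$ and $y_n = \frac12\pi(\mu(T))^n$. Property (i) follows from the spectral radius formula. By Lemma~\ref{lem:words}, property (ii) holds with $\theta = \frac12$ and $p(k) = N\norm{\modulus{\mu}(T)^k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
(a) We may assume that $r(T) = 1$. For $\mu := \frac12(\delta_0 + \bar\lambda\delta_1)$, the operators $\mu(S)$, $\mu(T)$ and $\modulus{\mu}(T)$ are the operators $U$, $V$ and $P$ in~\eqref{eq:UVP}, and $r(P) \le 1$. Suppose that $\lambda \notin \spec(\pi(T))$. This spectrum lies in the closed unit disc, on which $\modulus{1 + \bar\lambda z} < 2$ except at $z = \lambda$. Hence $r(\pi(V)) < 1$, and Corollary~\ref{cor:gap} gives $r(\pi(U)) < 1$. Since $I - U = \frac12\bar\lambda(\lambda - S)$, it follows that $\lambda \notin \spec(\pi(S))$.

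(b) We keep the notation from (a). The operator $\lambda - T$ is Fredholm. So is $\lambda - S$: this is trivial in finite dimensions, and otherwise it follows from (a) for the ideal of compact operators. Moreover $r(S) \le 1$ by~\eqref{eq:normal}, so $\lambda$ is a limit of points of the resolvent set of $S$. By Fredholm theory, $\lambda$ is either in that resolvent set or a pole of finite algebraic multiplicity. It remains to bound the multiplicity.

Set $k := m+1$. On the $k$-fold projective tensor power of $X$, let $Q$ be the antisymmetrisation. This is a projection of norm at most $1$. It commutes with $R^{\otimes k}$ for every $R \in \calL(X)$, and $R^{\otimes k}Q = 0$ if $R$ has rank at most $m$. With $Y = \frac12V^n$ and $Z = U^n - Y$, define
\begin{align*}
x := U^{\otimes k}Q, \qquad
y_n := Y^{\otimes k}Q, \qquad
z_n := \big((Y+Z)^{\otimes k} - Y^{\otimes k}\big)Q.
\end{align*}
Then $x^n = y_n + z_n$. We verify the assumptions of Lemma~\ref{lem:counting}.

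Let $\Pi$ be the spectral projection of $T$ at $\lambda$. It has rank $m$, so
\begin{align*}
\norm{y_n}
= 2^{-k}\norm{\big((V^n)^{\otimes k} - (V^n\Pi)^{\otimes k}\big)Q}
\le k \norm{V^n(I-\Pi)} \big(\norm{V^n}\norm{\Pi}\big)^{k-1}.
\end{align*}
As $r(V(I-\Pi)) < 1$ and $r(V) \le 1$, this proves (i).

A product of $j$ factors $y_n$ or $z_n$ is a sum of at most $(2^k-1)^j$ terms $(W_1 \otimes \dots \otimes W_k)Q$, in which each $W_i$ is a product of $j$ factors $Y$ or $Z$. By Lemma~\ref{lem:words}, its norm is at most
\begin{align*}
(2^k-1)^j \big(N2^{-j}\norm{P^{nj}}\big)^k = (1-2^{-k})^j N^k \norm{P^{nj}}^k.
\end{align*}
This proves (ii), and therefore $r(x) < 1$.

Suppose that $\lambda$ has algebraic multiplicity at least $k$ for $S$. Then $S$ has an invariant subspace of dimension $k$ on which its only eigenvalue is $\lambda$. The restriction of $U$ to this subspace has determinant $1$. So if $e_1, \dots, e_k$ is a basis of the subspace, then $Q(e_1 \otimes \dots \otimes e_k)$ is a non-zero fixed vector of $x$, a contradiction.

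(c) After rescaling, $s(B) = \re\lambda = 0$. Suppose that $\lambda \notin \spec(B)$. Choose $\varepsilon > 0$ larger than the growth bound of $T$, and let $\mathrm{d}\mu(t) := \varepsilon e^{-(\varepsilon+\lambda)t}\dx t$. Then
\begin{align*}
\mu(S) = \varepsilon\Res(\varepsilon+\lambda,A), \qquad
\mu(T) = \varepsilon\Res(\varepsilon+\lambda,B), \qquad
\modulus{\mu}(T) = \varepsilon\Res(\varepsilon,B).
\end{align*}
Recall that $r(\Res(z,B)) = 1/\dist(z,\spec(B))$. Thus $r(\modulus{\mu}(T)) \le 1$. The closed disc with centre $\varepsilon + \lambda$ and radius $\varepsilon$ meets the closed left half plane only in $\lambda$, so it is disjoint from $\spec(B)$, and $r(\mu(T)) < 1$. Corollary~\ref{cor:gap} gives $r(\mu(S)) < 1$. This means that $\dist(\varepsilon+\lambda,\spec(A)) > \varepsilon$, and so $\lambda \notin \spec(A)$.
\end{proof}

For bounded semigroups, Lemma~\ref{lem:words} suffices on its own. The point is to adapt the time scale of $\mu$ to the size of the resolvent.

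\begin{proof}[Proof of Theorem~\ref{thm:resolvent}]
In the discrete case we write $A := S$ and $B := T$. Set
\begin{align*}
\rho := \norm{\Res(\lambda,B)}, \qquad L := 2NM, \qquad \varepsilon := \frac{1}{2L\rho}.
\end{align*}
In the continuous case let $\zeta := \varepsilon$ and $\mathrm{d}\mu(t) := \zeta e^{-(\lambda+\zeta)t}\dx t$. In the discrete case let $\zeta := \varepsilon\lambda/\modulus{\lambda}$ and $\mu(\{t\}) := \zeta(\lambda+\zeta)^{-t-1}$. In both cases $\mu$ has total variation at most $1$, and
\begin{align*}
\mu(S) = \zeta\Res(\lambda+\zeta,A), \qquad \mu(T) = \zeta\Res(\lambda+\zeta,B).
\end{align*}

Write $\mu(S) = Y + Z$ as in Lemma~\ref{lem:words} with $n = 1$. All powers of $P = \modulus{\mu}(T)$ have norm at most $M$. Hence $\norm{Z^j} \le NM2^{-j}$ for $j \ge 1$, and $\norm{(I-Z)^{-1}} \le L$. Since $\varepsilon\rho \le \frac12$, the Neumann series gives $\norm{\Res(\lambda+\zeta,B)} \le 2\rho$, so $\norm{Y} \le \varepsilon\rho = 1/(2L)$. Consequently, $I - \mu(S)$ is invertible and its inverse has norm at most $2L$.

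Now $I - \mu(S) = (\lambda - A)\Res(\lambda+\zeta,A)$. So $\lambda \notin \spec(A)$ and
\begin{align*}
\zeta\Res(\lambda,A) = \mu(S)\big(I-\mu(S)\big)^{-1} = \big(I-\mu(S)\big)^{-1} - I.
\end{align*}
It follows that $\norm{\Res(\lambda,A)} \le 3L/\varepsilon = 24N^2M^2\rho$.
\end{proof}

For norm continuity we need one more comparison.

\begin{lemma}\label{lem:averaging}
Let $0 \le S(t) \le T(t)$ be $C_0$-semigroups on $X$ with $\norm{T(t)} \le M$ for all $t \ge 0$. For every complex measure $\mu$ on an interval $[0,\ell]$ and every $n \in \bbN$,
\begin{align*}
\norm{S\big((n-1)\ell\big)\,\mu(S)} \le N^2M^2\norm{\mu(T)} + \frac{NM}{n}\norm{\mu}.
\end{align*}
\end{lemma}

\begin{proof}
For $s \in [0,\ell]$ and $0 \le k \le n-1$, set
\begin{align*}
D_k(s) &:= S(k\ell)\big(T(s)-S(s)\big)S\big((n-1-k)\ell\big), \\
W_k(s) &:= S(k\ell)\,T\big((n-1-k)\ell+s\big),
\end{align*}
and let $W_n(s) := 0$. Domination gives $W_{k+1}(s) \le S(k\ell+s)T((n-1-k)\ell)$; for $k \le n-2$ this is seen by factoring $S((k+1)\ell) = S(k\ell+s)S(\ell-s)$. Therefore
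\begin{align*}
0 \le D_k(s) \le W_k(s) - S(k\ell+s)T\big((n-1-k)\ell\big) \le W_k(s) - W_{k+1}(s).
\end{align*}
Hence $0 \le \sum_k D_k(s) \le T((n-1)\ell+s)$, and this sum has norm at most $NM$. The claim now follows from
\begin{align*}
S\big((n-1)\ell\big)\mu(S)
= \frac1n\sum_{k=0}^{n-1} S(k\ell)\,\mu(T)\,S\big((n-1-k)\ell\big)
- \frac1n\int\sum_{k=0}^{n-1}D_k(s)\dx\mu(s).
&\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inherit}]
The properties in (a), (c) and (d) are invariant under rescaling, so for these parts we may assume that $T$, and hence $S$, is exponentially stable.

(a) and (b). A bounded $C_0$-semigroup with generator $B$ is analytic if and only if, for some $\beta_0 \ge 0$, the operators $\beta\Res(\iu\beta,B)$ exist and are uniformly bounded for real $\beta$ with $\modulus{\beta} > \beta_0$. It is bounded analytic if and only if one can take $\beta_0 = 0$ \cite[Section~3.7]{ABHN}. Both conditions pass to $A$ by Theorem~\ref{thm:resolvent}.

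(c) Maximal regularity implies analyticity. For an exponentially stable analytic semigroup on a UMD space, it is equivalent to $R$-boundedness of the set $\{\beta\Res(\iu\beta,B) : \beta \in \bbR\setminus\{0\}\}$, and it implies that $\{T(t) : t \ge 0\}$ is $R$-bounded \cite[Theorem~4.2]{Weis}. Give $X^k$ the lattice norm $\lVert(\sum_j\modulus{x_j}^2)^{1/2}\rVert$. By the Khintchine--Maurey inequality \cite[Section~7.2]{HNVW}, a set of operators on $X$ is $R$-bounded if and only if the diagonal operators on $X^k$ with entries from this set are bounded, uniformly in $k$ and in the entries.

For $\beta_1,\dots,\beta_k > 0$, apply Theorem~\ref{thm:resolvent} with $N = 2$ and $\lambda = \pm\iu$ to the semigroups $\diag(S(t/\beta_j))$ and $\diag(T(t/\beta_j))$ on $X^k$. This bounds the operators $\diag(\beta_j\Res(\pm\iu\beta_j,A))$ independently of $k$ and of the $\beta_j$. As $S$ is analytic by (a), it has maximal regularity.

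(d) Let $t > 0$, $n \in \bbN$, $\tau := t/(2n-1)$ and $\modulus{h} \le \tau$. Lemma~\ref{lem:averaging} with $\ell = 2\tau$ and $\mu = \delta_{\tau+h} - \delta_\tau$ gives
\begin{align*}
\norm{S(t+h)-S(t)} \le N^2M^2\norm{T(\tau+h)-T(\tau)} + \frac{2NM}{n}.
\end{align*}
Let first $h \to 0$ and then $n \to \infty$.

(e) By definition, $T$ is Ritt if $r(T) \le 1$ and $(\lambda-1)\Res(\lambda,T)$ is bounded for $\modulus{\lambda} > 1$. Ritt operators are power bounded \cite{NagyZemanek}, so Theorem~\ref{thm:resolvent} applies.

(f) The essential spectrum of $S$ is a compact subset of the closed disc of radius $r(T)$. By Theorem~\ref{thm:spectrum}(a), it does not meet the boundary circle.
\end{proof}

\begin{remark}\label{rem:quantum}
Here is an application outside of lattice theory. Let $T$ be a positive $C_0$-semigroup on the trace class of a Hilbert space $H$, and let $C$ be a $C_0$-semigroup on $H$ such that
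\begin{align*}
S(t)\rho := C(t)\rho\,C(t)^* \le T(t)\rho \qquad \text{for all } \rho \ge 0 \text{ and } t \ge 0.
\end{align*}
This holds if $T$ is the minimal solution of a Lindblad equation and $C$ describes the evolution between jumps \cite{Davies}. \emph{If $T$ is analytic, then so is $C$.}

Indeed, $S$ is analytic by Corollary~\ref{cor:inherit}. Fix a unit vector $\psi$ in the domain of the generator of $C$. For $x \in H$ and the rank one operator $\rho := \langle\,\cdot\,,\psi\rangle x$ we have $(S(t)\rho)\psi = c(t)C(t)x$, where $c(t) := \langle\psi,C(t)\psi\rangle$. The function $c$ is continuously differentiable and $c(0) = 1$. So for small $t>0$ the orbit $C(t)x$ is differentiable, with derivative bounded by a fixed multiple of $\norm{x}/t$. This means that $C$ is analytic.
\end{remark}

\begin{remark}
The domination hypothesis can be relaxed to $0 \le S(t) \le cT(t)$ for all $t \in G$, where $1 \le c < 2$. Replacing $\frac12$ by $\frac c2$ in Lemma~\ref{lem:words}, one obtains parts (a) and (c) of Theorem~\ref{thm:spectrum} and, with a larger constant, Theorem~\ref{thm:resolvent}. For Theorem~\ref{thm:spectrum}(a) it even suffices that $0 \le S^n \le cT^n$ for all $n \ge n_0$, as one sees by using $\mu = \frac12(\delta_{n_0} + \bar\lambda\delta_{n_0+1})$.

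The number $2$ is optimal. On the $C^*$-algebra $c_0(\bbN;\bbC^{2\times2})$, let $S(t)$ and $T(t)$ multiply the $n$-th matrix entrywise by
\begin{align*}
\begin{pmatrix} 1 & e^{\iu nt} \\ e^{-\iu nt} & 1 \end{pmatrix}
\qquad \text{and} \qquad
\begin{pmatrix} 1 & e^{(\iu-1)nt} \\ e^{(-\iu-1)nt} & 1 \end{pmatrix},
\end{align*}
respectively. Since $\modulus{2e^{-nt}-1} \le 1$, the Schur product theorem gives $0 \le S(t) \le 2T(t)$. The semigroup $T$ is bounded analytic and $s(B) = 0$. But $S$ is not analytic, and $\iu \in \spec(A)\setminus\spec(B)$.
\end{remark}

We finish with three properties that are not inherited, even on classical Banach lattices. The first example is in the spirit of Renardy's \cite{Renardy} on bounded perturbations. The third uses a block matrix of the kind introduced by McIntosh and Yagi \cite{McIntoshYagi}.

\begin{examples}\label{exas:failure}
In each case $0 \le S(t) \le T(t)$ for all $t \ge 0$.
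\begin{enumerate}[label=(\alph*),wide,itemsep=\smallskipamount]
\item \emph{$T$ is differentiable on $(0,\infty)$, but $S$ is not even eventually differentiable.}
For $n \in \bbN$ let $m := n^2$. On $\bbC^m$, let $J$ map $e_j$ to $e_{j+1}$ for $j < m$ and $e_m$ to $0$, and let $K$ map $e_m$ to $e_1$ and the other unit vectors to $0$. On $L^2(\bbT)$, with normalised measure and angle variable $\vartheta$, let $Q$ and $Q'$ be the convolutions with $1$ and with $\frac12(1+\cos\vartheta)$. Then $0 \le Q' \le Q$. On $L^2(\bbT;\bbC^m)$ set
\begin{align*}
B_n := \partial_\vartheta^2 + e^{n^2}\partial_\vartheta + n^3(J + QK - I) - nI,
\end{align*}
and define $A_n$ with $Q'$ in place of $Q$. The $\ell^2$-sums $A$ and $B$ of these operators generate positive contraction semigroups $S \le T$.

Each Fourier mode $e^{\iu k\vartheta}\bbC^m$ is invariant. On the mode $k = 0$ we have $\norm{B_ne^{tB_n}} \le 3n^3e^{-nt}$. On the modes $k \ne 0$ the operator $Q$ vanishes, and
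\begin{align*}
\norm{e^{tn^3(J-I)}} \le e^{-tn^3}\sum_{j<m}\frac{(tn^3)^j}{j!} \le 2^m e^{-tn^3/2}.
\end{align*}
On these modes we thus have $\norm{B_ne^{tB_n}} \le k^2e^{-tk^2}(e^{n^2}+4n^3)\,2^{n^2}e^{-tn^3/2}$. For fixed $t > 0$ both bounds are uniform in $n$ and $k$, so $BT(t)$ is bounded.

On the mode $k = 1$, the operator $J + Q'K = J + \frac14K$ has the eigenvalue $4^{-1/m}$. So $A$ has eigenvalues $\lambda_n$ with $\im\lambda_n = e^{n^2}$ and $\re\lambda_n \ge -1-n-n\log4 \ge -4n$. Since $\modulus{\lambda_ne^{t\lambda_n}} \to \infty$, the operator $AS(t)$ is unbounded for every $t$.

\item \emph{$T$ is eventually norm continuous, but $S$ is not.}
For a measurable function $0 \le k \le 1$, let $T_k$ be the positive semigroup on $L^1(0,1)$ that solves the population equation
\begin{align*}
\partial_tu = -\partial_au, \qquad u(t,0) = \int_0^1k(a)u(t,a)\dx a.
\end{align*}
It depends monotonically on $k$. On $\ell^1(\bbN;L^1(0,1))$, let $T$ be the sum of copies of $T_1$, and let $S$ be the sum of the $T_{k_n}$ with $k_n(a) := \frac12(1+\cos2\pi na)$.

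For $k = 1$ and $t \ge 1$ we have $u(t,a) = b(t-a)$, where $b(t) := u(t,0)$ satisfies $\modulus{b(t)} \le e^t\norm{u(0,\cdot)}$ and $b(t) = \int_{t-1}^tb(s)\dx s$. So $b$ is locally Lipschitz on $[1,\infty)$, uniformly for initial values in the unit ball. Hence $T$ is norm continuous for $t > 2$.

The generator of $T_{k_n}$ has the eigenvalue $2\pi\iu n + z$ whenever
\begin{align*}
\int_0^1k_n(a)e^{-2\pi\iu na}e^{-za}\dx a = 1.
\end{align*}
As $n \to \infty$, the left side converges locally uniformly to $\frac14\int_0^1e^{-za}\dx a$, which equals $1$ for some $z_0 < 0$. By Hurwitz's theorem, $A$ has eigenvalues $2\pi\iu n + z_0 + o(1)$. This excludes eventual norm continuity \cite[Theorem~II.4.18]{EngelNagel}.

\item \emph{$T$ is similar to a self-adjoint contraction semigroup, but $-A$ has no bounded $H^\infty$-calculus on any sector.}
On $\ell^2$, let $D := \diag(2^{-j})$, and let $H$ be the bounded operator with entries $1/(k-j)$ for $j \ne k$ and with zero diagonal. The operator $W := DH - HD$ has the off-diagonal entries $(2^{-j}-2^{-k})/(k-j) > 0$ and zero diagonal. Let $W_+$ be its upper triangular part, so that $0 \le W_+ \le W$. The bounded operators
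\begin{align*}
A := \begin{pmatrix} -D & W_+ \\ 0 & -D \end{pmatrix},
\qquad
B := \begin{pmatrix} -D & W \\ 0 & -D \end{pmatrix}
\end{align*}
generate positive semigroups $S \le T$ on $\ell^2 \times \ell^2$. The matrix $\left(\begin{smallmatrix} I & H \\ 0 & I \end{smallmatrix}\right)$ conjugates $\diag(-D,-D)$ into $B$.

Let $\varphi$ be bounded and holomorphic on a sector, with polynomial decay at $0$ and $\infty$. By Cauchy's formula, the upper right block of $\varphi(-A)$ has the entries
\begin{align*}
\frac{\varphi(2^{-k})-\varphi(2^{-j})}{k-j} \qquad \text{for } j < k,
\end{align*}
and its other entries vanish. The functions $z^{\iu\pi/\log2}\,z(\varepsilon+z)^{-1}(1+\varepsilon z)^{-1}$, $0<\varepsilon\le1$, are uniformly bounded on each sector of angle less than $\pi$, and at $z = 2^{-j}$ they converge to $(-1)^j$ as $\varepsilon \downarrow 0$. A bounded $H^\infty$-calculus would therefore imply that the matrix with entries $2/(k-j)$ for even $j$ and odd $k > j$, and with entries $0$ elsewhere, is bounded on $\ell^2$. This is false, since the entries with $j,k \le n$ have a sum of order $n\log n$.
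\end{enumerate}
\end{examples}

\end{document}
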